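\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Weierstrass points on the Drinfeld modular curves $X_0(\mathfrak{mp})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fp$ be a prime of $\mathbb{F}_q[T]$. For odd $q$, Vincent proved that all supersingular $j$-invariants in characteristic $\fp$ lift to Weierstrass points of $X_0(\fp)$. We extend this to curves $X_0(\fm\fp)$ for which $X_0(\fm)$ has arbitrarily large genus. Under two hypotheses on $\fm$, which hold for every prime $\fm$ when $q>2$, we show for all but finitely many $\fp$ that $X_0(\fm\fp)$ has a classical gap sequence and that every supersingular point of $X_0(\fm)$ lifts to a Weierstrass point. Our lower bound for the weights of these lifts accounts asymptotically for the whole Weierstrass divisor.
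\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A smooth projective curve of genus $g\ge 2$ has the same gap sequence at all but finitely many points, and the exceptions are its \emph{Weierstrass points}. The curve is called \emph{classical} if the common gap sequence is $(1,\dots,g)$. This is automatic in characteristic $0$ but not in characteristic $p$. The Weierstrass points of a classical curve carry positive weights whose sum is $g^3-g$. We count curves of genus $0$ and $1$ as classical.

On modular curves, Weierstrass points are closely tied to supersingular reduction. Following work of Ogg \cite{ogg} and Rohrlich \cite{rohrlich}, Ahlgren and Ono \cite{AO} showed that for a prime $\ell$, the Weierstrass points of $X_0(\ell)$ have total weight $g(g-1)$ above each supersingular invariant in characteristic $\ell$. El-Guindy \cite{elguindy} obtained results of the same kind for $X_0(M\ell)$ when $M$ is squarefree and $X_0(M)$ has genus $0$.

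Now let $A=\mathbb{F}_q[T]$, of characteristic $p$, and let $\fp$ be a prime of $A$ of degree at least $3$. Armana showed that the Drinfeld modular curve $X_0(\fp)$ is classical (see \cite[Section 5]{vincent}), and Baker \cite{baker} studied the supersingular reduction of its Weierstrass points. Vincent \cite[Theorem 1.1]{vincent} proved for odd $q$ that these points reach every supersingular Drinfeld module in characteristic $\fp$.

In all of these results, the modular curve degenerates to two projective lines. In this paper we treat curves $X_0(\fm\fp)$ whose two components have positive genus. For a nonzero ideal $\fm$ of $A$, put $|\fm|=\#(A/\fm)$ and
\[
\psi(\fm)=[\operatorname{GL}_2(A):\Gamma_0(\fm)]=|\fm|\prod_{\mathfrak{l}\mid\fm}\bigl(1+|\mathfrak{l}|^{-1}\bigr),
\]
where $\mathfrak l$ runs over primes. For a prime $\fp\nmid\fm$, let $\Sigma$ be the set of supersingular points of $X_0(\fm)$ over $\overline{\mathbb{F}}_{\fp}$, and let $s=\#\Sigma$. If $X_0(\fm)$ has genus $h$, then $X_0(\fm\fp)$ has genus
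\[
g=2h+s-1.
\]
For $x\in\Sigma$, let $\wt[x]$ be the sum of the weights of the Weierstrass points of $X_0(\fm\fp)$ that reduce to $x$.

\begin{theorem}\label{T:main}
Suppose that $X_0(\fm)$ is classical and that $q^2-1$ does not divide $\psi(\fm)$. Then for all but finitely many primes $\fp$, the curve $X_0(\fm\fp)$ is classical, and every $x\in\Sigma$ is the reduction modulo $\fp$ of one of its Weierstrass points. More precisely,
\[
\wt[x]\ \ge\ g(s-2)=g(g-2h-1)>0 .
\]
If $h=0$, this holds with no hypothesis on $\psi(\fm)$ for every $\fp\nmid\fm$ with $g\ge2$, and then $\wt[x]=g(g-1)$.
\end{theorem}

Thus one may prescribe both the supersingular Drinfeld module and its level $\fm$ structure. Vincent's theorem is contained in the case $\fm=A$. The case $h=0$ is elementary, and the substance of the theorem is the case $h>0$.

Since being classical is part of the conclusion, the theorem can be iterated. This gives unconditional results with $h$ unbounded.

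\begin{corollary}\label{C:main}
The hypotheses of Theorem \ref{T:main} hold in each of the following cases.
\begin{enumerate}
\item $q>2$, and $\fm$ is any prime.
\item $q-1$ has an odd prime factor, and $\fm=\fp_1\cdots\fp_r$, where $r\ge1$ and the prime $\fp_1$ are arbitrary and each later prime $\fp_i$ avoids a finite set depending on $\fp_1,\dots,\fp_{i-1}$.
\end{enumerate}
\end{corollary}

In characteristic $2$, a parity argument also reaches the small primes dividing the level.

\begin{theorem}\label{T:even}
Let $q$ be even and $\fn$ squarefree, and suppose that $X_0(\fn)$ is classical of genus at least $2$. Then for every prime $\fp\mid\fn$, every supersingular point of $X_0(\fn/\fp)$ over $\overline{\mathbb{F}}_{\fp}$ is the reduction of a Weierstrass point of $X_0(\fn)$.
\end{theorem}

For even $q\ge4$, this applies to all the levels of genus at least $2$ in Corollary \ref{C:main}(2).

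\begin{remark}
One would like to lift every supersingular point for every $\fm$ and every $\fp\nmid\fm$ with $g\geq 2$. We do not prove this. The first hypothesis of Theorem \ref{T:main} is used in Proposition \ref{P:coefficient}, and the second is needed to apply Proposition \ref{P:multiplicity}. The second is automatic when $q-1$ has an odd prime factor. The primes $\fp$ that we exclude are described in Theorem \ref{T:explicit}.
\end{remark}

The paper is organized as follows. Section \ref{S:theory} recalls Wronskians, and Section \ref{S:drinfeld} recalls the reduction of $X_0(\fm\fp)$. There we observe that $g$ is $p$-adically close to a rational number of bounded height which is not an integer. Section \ref{S:theta} turns such an approximation into a bound for the order of vanishing of a Wronskian. In Section \ref{S:weierstrass} we expand the Wronskian of $X_0(\fm\fp)$ around a supersingular point, and show that one coefficient at one such point controls the weights at all of them. Theorem \ref{T:main} is proved in Section \ref{S:proof}, and Theorem \ref{T:even} in Section \ref{S:even}.

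\section{Weierstrass points in characteristic $p$}\label{S:theory}

Our reference for this section is \cite{SV}. Let $Y$ be a smooth connected projective curve over an algebraically closed field, and let $L$ be a line bundle whose global sections have a basis $\eta_1,\dots,\eta_n$. Taking jets of order $n-1$ gives a map
\begin{equation}\label{E:jets}
H^0(Y,L)\otimes\cO_Y\longrightarrow \mathcal{P}^{n-1}(L)
\end{equation}
between vector bundles of rank $n$. Its determinant is the \emph{Wronskian} $W(L)$, a section of $L^{\otimes n}\otimes\Omega_Y^{\otimes n(n-1)/2}$. A change of basis multiplies $W(L)$ by the determinant of that change. If $\eta_i=f_i\lambda$ for a nonzero meromorphic section $\lambda$ of $L$, and $t$ is a local coordinate, then
\[
W(L)=\det\bigl(D_t^{(j)}f_i\bigr)_{1\le i\le n,\ 0\le j<n}\ \lambda^{n}(dt)^{n(n-1)/2},
\]
where $D_t^{(j)}$ is the Hasse derivative, given by $D_t^{(j)}t^r=\binom rj t^{r-j}$. The Wronskian vanishes at $P$ exactly when $H^0(Y,L(-nP))\ne0$. In characteristic $p$ it may vanish identically.

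The zeros of $W(\Omega_Y)$ are the \emph{osculation points} of $Y$; by convention a curve of genus $0$ has none. A curve of genus $n\geq1$ is classical if and only if $W(\Omega_Y)\ne0$. In that case its osculation points are its Weierstrass points, the weight of $P$ is defined to be $\ord_PW(\Omega_Y)$, and the weights add up to $n^3-n$.

We will use the following expansion. Suppose that the $\eta_i$ are differentials
\[
\eta_i=\Bigl(\sum_r c_{i,r}t^r\Bigr)\frac{dt}{t},
\]
given by formal Laurent series, or by Laurent series converging on a non-archimedean annulus. For a set $S$ of $n$ integers, listed in increasing order, put
\[
\|S\|=\sum_{r\in S}r,\qquad c_S=\det(c_{i,r})_{1\le i\le n,\ r\in S},\qquad
\delta(S)=\det\left(\binom rj\right)_{r\in S,\ 0\le j<n}\in\mathbb{Z}.
\]
Since $t^jD_t^{(j)}t^r=\binom rjt^r$, the Cauchy--Binet formula gives
\begin{equation}\label{E:CB}
W(L)=w(t)\Bigl(\frac{dt}{t}\Bigr)^{n(n+1)/2},\qquad w(t)=\sum_Sc_S\,\delta(S)\,t^{\|S\|}.
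\end{equation}

\section{The Drinfeld setting}\label{S:drinfeld}

\subsection{Reduction of Drinfeld modular curves}
Let $\fp=(\pi)$ be a prime not dividing $\fm$, and write $Q=|\fp|$ and $\psi=\psi(\fm)$. Let $k=\overline{\mathbb{F}}_{\fp}$, and let $R=k[[\pi]]$ be the completed maximal unramified extension of $A_{\fp}$. Fix an algebraic closure of its fraction field, with valuation $v$ normalized by $v(\pi)=1$. We take points of $X_0(\fm\fp)$ with values in this field.

The facts below go back to Drinfeld \cite{drinfeld} and Gekeler \cite{gekelermass,gekelerhecke}. For composite level, see \cite[Section 5]{PW}, where Lemma 5.2 counts the supersingular points of each thickness.

\begin{theorem}\label{T:model}
The curve $X_0(\fm)$ has a smooth proper model away from the primes dividing $\fm$. The curve $X_0(\fm\fp)$ has a proper flat model $\cX$ over $R$ with the following properties.
\begin{enumerate}
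\item The special fiber $\cX_k$ consists of two copies $Z$ and $Z'$ of $X_0(\fm)_k$, crossing transversally at their supersingular points. The Atkin--Lehner involution at $\fp$ acts on $\cX$ and exchanges $Z$ and $Z'$.
\item The completed local ring at a crossing point $x$ is $R[[t,t']]/(tt'-\pi^{e_x})$. The thickness $e_x$ is $1$ or $q+1$, and it is $1$ unless $j(x)=0$.
\item We have the mass formula
\begin{equation}\label{E:mass}
\sum_{x\in\Sigma}\frac1{e_x}=\frac{\psi\,(Q-1)}{q^2-1}.
\end{equation}
\end{enumerate}
\end{theorem}

Here we identify the crossing points with $\Sigma$ by forgetting the level $\fp$ structure. We also regard $\Sigma$ as a reduced divisor on $Z$ and on $Z'$.

\subsection{A congruence for the genus}

\begin{lemma}\label{L:genus}
Suppose that $h\ge1$ and $q^2-1\nmid\psi$. Then there are coprime integers $a$ and $b$ with
\[
bg\equiv a\pmod Q,\qquad b\ge2,\qquad b\mid q^2-1,\qquad |a|\le q^2(2h+\psi).
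\]
\end{lemma}

\begin{proof}
Let $s_0$ be the number of $x\in\Sigma$ with $e_x=q+1$. These points lie over $j=0$, so $s_0\le\psi$. Substituting \eqref{E:mass} into $g=2h+s-1$ gives
\[
(q^2-1)g=\psi Q+a_0,\qquad a_0=(q^2-1)(2h-1)-\psi+q(q-1)s_0,
\]
and $|a_0|\le q^2(2h+\psi)$. The integer $c=\gcd(q^2-1,\psi)$ divides $a_0$. Put $a=a_0/c$ and $b=(q^2-1)/c$. Then $b\ge2$ and $bg=a+(\psi/c)Q$. As $b$ is prime to $(\psi/c)Q$, it is prime to $a$.
\end{proof}

\section{Wronskians and the theta divisor}\label{S:theta}

In this section $Z$ is any smooth connected projective curve of genus $h\ge1$ over $k$, and $J$ is its Jacobian. We use the standard description of a Wronskian as a pullback of the theta divisor; compare Neeman's work in characteristic $p$ \cite{neeman}. The first lemma is known, and much sharper forms are proved by the same method in \cite{MP,APSM}.

\begin{lemma}\label{L:torsion}
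If $b\ge2$ is prime to $p$, then no translate $\Theta$ of the theta divisor contains $J[b]$.
\end{lemma}

\begin{proof}
Let $\theta$ be a section with divisor $\Theta$. The theta group of $\cO(b\Theta)$ is an extension of $J[b]$ by $k^\times$, and it acts irreducibly on $H^0(J,\cO(b\Theta))$ \cite[Section 1]{mumford}. The orbit of $\theta^b$ therefore spans this space. Since $|b\Theta|$ has no base points for $b\ge2$, some member of the orbit is nonzero at the origin. Its divisor is $b$ times the translate $\Theta-\zeta$ for some $\zeta\in J[b]$, so $\zeta\notin\Theta$.
\end{proof}

The bound in the next proposition depends on the line bundle only through a congruence satisfied by its degree.

\begin{proposition}\label{P:multiplicity}
Let $L$ be a line bundle on $Z$ with $H^1(Z,L)=0$ and $\dim H^0(Z,L)=n\geq1$. Let $Q$ be a power of $p$, and let $a,b$ be coprime integers such that
\[
b\ge2,\qquad p\nmid b,\qquad bn\equiv a\pmod Q,\qquad ha^2b^{2h-2}<Q.
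\]
Then $W(L)\ne0$, and $\ord_xW(L)\le ha^2b^{2h-2}$ for every $x\in Z$.
\end{proposition}

\begin{proof}
The theta divisor in $\Pic^{h-1}(Z)$ is cut out by the zeroth Fitting ideal of the first direct image of a Poincar\'e bundle. The formation of this ideal commutes with base change. Since $H^1(Z,L)=0$, the cokernel of \eqref{E:jets} is $R^1\pr_{2*}\bigl(\pr_1^*L(-n\Delta)\bigr)$, where $\Delta\subset Z\times Z$ is the diagonal. Hence the zero scheme of $W(L)$ is the inverse image of the theta divisor under $P\mapsto L(-nP)$.

Fix $x$, and define $\iota\colon Z\to J$ by $\iota(P)=\cO(P-x)$. Identify $J$ with $\Pic^{h-1}(Z)$ by $\xi\mapsto L(-nx)\otimes\xi^{-1}$, and let $\Theta\subset J$ correspond to the theta divisor. The zero scheme of $W(L)$ is then $(n\iota)^{-1}(\Theta)$.

Let $\rho\colon Y\to Z$ be the pullback along $\iota$ of multiplication by $b$ on $J$, and let $\beta\colon Y\to J$ be the other projection, so that $b\beta=\iota\rho$. The map $\rho$ is \'etale of degree $b^{2h}$. The curve $Y$ is connected, because a connected finite \'etale cover of $J$ remains connected over $Z$ \cite[Proposition 9.1]{milne}. The map $\beta$ identifies $\rho^{-1}(x)$ with $J[b]$. Let $y$ be the point of this fiber with $\beta(y)=0$.

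The image of $a\beta$ contains $aJ[b]=J[b]$. By Lemma \ref{L:torsion} it does not lie in $\Theta$, so $(a\beta)^*\Theta$ is an effective divisor on the irreducible curve $Y$. Pullback by an integer multiplies the numerical class of $\Theta$ by the square of that integer, and $\deg\iota^*\cO(\Theta)=h$. Therefore
\begin{equation}\label{E:degree}
\ord_y(a\beta)^*\Theta\le\deg(a\beta)^*\Theta=\frac{a^2}{b^2}\deg(\iota\rho)^*\cO(\Theta)=ha^2b^{2h-2}<Q.
\end{equation}

Let $D\subset Y$ be the subscheme of length $Q$ supported at $y$. The $Q$th power of a function vanishing at $y$ is zero on $D$, so $\beta|_D$ is killed by the $Q$-power relative Frobenius of $J$. Multiplication by $Q$ factors through this Frobenius, so $Q\beta|_D=0$. It follows that $n\iota\rho=bn\beta$ and $a\beta$ agree on $D$.

A local equation of $\Theta$ at the origin thus has the same pullback under these two maps modulo the $Q$th power of the maximal ideal at $y$. By \eqref{E:degree}, the two pullbacks have the same finite order at $y$. Since $\rho$ is \'etale, this order is $\ord_xW(L)$.
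\end{proof}

\section{Weierstrass points on $X_0(\fm\fp)$}\label{S:weierstrass}

\subsection{Previous results}
In characteristic $0$, Esteves and Medeiros \cite{EM} determined the limits of Weierstrass points on curves with two components meeting at points in general position. Their formula contains the term $g(s-2)\Sigma$ that appears in Theorem \ref{T:main}. Counting Weierstrass points through the slopes of a Wronskian on annuli is the method of Amini \cite{amini} and of Amini, Gierczak and Richman \cite{AGR}. They compute these slopes when the residue characteristic is $0$, or when the slopes of the linear series are consecutive integers.

In our situation the integers $\delta(S)$ in \eqref{E:CB} may be divisible by $p$. The Wronskian of the limit linear series on $Z$ could then vanish identically, and we do not decide whether it does. Instead we find a nonzero coefficient further along in the $\pi$-adic expansion of the Wronskian of $X_0(\fm\fp)$.

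\subsection{The Wronskian at a supersingular point}
Assume that $g\geq2$, and let $\omega$ be the relative dualizing sheaf of $\cX/R$. The module $H^0(\cX,\omega)$ is free of rank $g$, with reduction $H^0(\cX_k,\omega)$. The latter space consists of the pairs in
\[
H^0(Z,\Omega_Z(\Sigma))\oplus H^0(Z',\Omega_{Z'}(\Sigma))
\]
having opposite residues at each crossing point. Let $W$ be the Wronskian of an $R$-basis $\omega_1,\dots,\omega_g$ of $H^0(\cX,\omega)$. It is well defined up to $R^\times$. If $W\ne0$, we write $m$ and $m'$ for its orders along $Z$ and $Z'$, as a rational section of $\omega^{\otimes g(g+1)/2}$.

Fix $x\in\Sigma$, of thickness $e$. Write its completed local ring as $B=R[[t,t']]/(tt'-\pi^e)$, with $Z$ given by $\pi=t'=0$. The points reducing to $x$ form the annulus $0<v(t)<e$. Substituting $t'=\pi^e/t$ identifies $B$ with the ring of series $\sum_{r\in\mathbb{Z}}c_rt^r$ such that $c_r\in R$, and $v(c_r)\ge e|r|$ for $r<0$.

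The sheaf $\omega$ is generated at $x$ by $dt/t=-dt'/t'$. We may thus write $\omega_i=f_i\,dt/t$ with $f_i=\sum_rc_{i,r}t^r\in B$, and \eqref{E:CB} expresses $W$ through a series $w(t)=\sum_rw_rt^r\in B$. Looking at the columns with negative index, we see that
\begin{equation}\label{E:minor}
v(c_S)\ge e\,\nu(S),\qquad\text{where}\quad\nu(S)=\sum_{r\in S,\ r<0}|r|.
\end{equation}
In particular, the sum $w_r=\sum_{\|S\|=r}c_S\delta(S)$ converges in $R$. The same statements hold with $Z'$ and $t'$ in place of $Z$ and $t$.

\begin{lemma}\label{L:newton}
Suppose that $W\ne0$. Then $m=\min_rv(w_r)$. Let $\sigma_x$ be the least $r$ with $v(w_r)=m$, and define $\sigma'_x$ in the same way from $m'$ and the expansion in $t'$. Then
\[
\wt[x]=\sigma_x+\sigma'_x.
\]
\end{lemma}

\begin{proof}
The Gauss valuation $\sum c_rt^r\mapsto\min_rv(c_r)$ on $B$ takes the value $1$ at $\pi$ and is positive exactly on the prime ideal $(\pi,t')$. It therefore computes the order along $Z$, which proves the first claim.

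The function $\gamma\mapsto\min_r\bigl(v(w_r)+r\gamma\bigr)$ is concave and piecewise linear on $(0,e)$. By the theory of Newton polygons, its slope drops at $\gamma$ by the number of zeros of $w$ with $v(t)=\gamma$, counted with multiplicity. Its slope is $\sigma_x$ near $0$ and $-\sigma'_x$ near $e$.
\end{proof}

Put
\[
m_0=\frac{h(h+1)}2,\qquad r_0=\frac{g(s-2)}2=\binom{g-h}{2}-m_0=\binom g2-gh.
\]

\begin{lemma}\label{L:sets}
Let $S$ be a set of $g$ integers with $\nu(S)\le m_0$. Then $\|S\|\ge r_0$. If moreover $\|S\|<r_0+g-h$, then the negative elements of $S$ are exactly $-1,\dots,-h$.
\end{lemma}

\begin{proof}
The set $S$ has at most $h$ negative elements. If it has $h$ of them, they are $-1,\dots,-h$, and the other $g-h$ elements have sum at least $\binom{g-h}2$. If it has fewer, then it has at least $g-h+1$ nonnegative elements, so
\[
\|S\|\ge\binom{g-h+1}2-m_0=r_0+g-h.\qedhere
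\]
\end{proof}

\begin{proposition}\label{P:transfer}
If $W\ne0$ and $m,m'\le m_0$, then $\wt[x]\ge g(s-2)$ for every $x\in\Sigma$.
\end{proposition}

\begin{proof}
The coefficient $w_{\sigma_x}$ has valuation $m\le m_0$, so some $S$ with $\|S\|=\sigma_x$ has $v(c_S)\le m_0$. By \eqref{E:minor} we have $\nu(S)\le m_0$, and Lemma \ref{L:sets} gives $\sigma_x\ge r_0$. Likewise $\sigma'_x\ge r_0$. Now apply Lemma \ref{L:newton}.
\end{proof}

\subsection{A nonzero coefficient}
The order $m$ does not depend on $x$, so we may bound it at a supersingular point of our choice. For $x\in\Sigma$, consider the line bundle
\[
L_x=\Omega_Z(\Sigma+hx)
\]
on $Z$. It has $H^1(Z,L_x)=0$ and $\dim H^0(Z,L_x)=2h+s-1=g$.

\begin{proposition}\label{P:coefficient}
Suppose that some $x\in\Sigma$ satisfies the following conditions:
\begin{enumerate}
\item $e_x=1$ or $h=0$;
\item $x$ is not an osculation point of $Z'$;
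\item $W(L_x)\ne0$, and $\mu=\ord_xW(L_x)$ is less than $g-h$.
\end{enumerate}
Then the expansion of $W$ at $x$ satisfies $v(w_{r_0+\mu})=m_0$. In particular, $W\ne0$ and $m\le m_0$.
\end{proposition}

\begin{proof}
The kernel of the restriction map $H^0(\cX_k,\omega)\to H^0(Z,\Omega_Z(\Sigma))$ is $H^0(Z',\Omega_{Z'})$, and a count of dimensions shows that the map is onto. We may therefore choose the basis so that the reductions of $\omega_1,\dots,\omega_h$ vanish on $Z$ and form a basis of $H^0(Z',\Omega_{Z'})$, while $\omega_{h+1},\dots,\omega_g$ restrict to a basis $\eta_{h+1},\dots,\eta_g$ of $H^0(Z,\Omega_Z(\Sigma))$. Complete the latter to a basis $\eta_1,\dots,\eta_g$ of $H^0(Z,L_x)$, and write
\[
\eta_i=\Bigl(\sum_{r\ge-h}d_{i,r}t^r\Bigr)\frac{dt}t,\qquad d_{i,r}\in k.
\]

Let $\mathcal{S}$ be the finite collection of sets $S$ of $g$ integers with $\|S\|=r_0+\mu$ whose negative elements are exactly $-1,\dots,-h$. For $S\in\mathcal{S}$, let $\Delta_S$ be the minor of $(d_{i,r})$ with rows $i>h$ and columns $r\in S$, $r\ge0$. Put
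\[
\tau=\sum_{S\in\mathcal{S}}\Delta_S\,\delta(S)\in k.
\]

We first show that $\tau\ne0$. The line bundle of which $W(L_x)$ is a section is generated at $x$ by
\[
\bigl(t^{-h}\,dt/t\bigr)^g(dt)^{g(g-1)/2}=t^{r_0}(dt/t)^{g(g+1)/2}.
\]
So $t^{r_0+\mu}$ has a nonzero coefficient in the expansion \eqref{E:CB} of $W(L_x)$. Every set $S$ contributing to that expansion consists of integers $\ge-h$, and hence has $\nu(S)\le m_0$. By Lemma \ref{L:sets} and (3), only sets in $\mathcal{S}$ contribute to the coefficient of $t^{r_0+\mu}$. For these sets the matrix $(d_{i,r})_{r\in S}$ is block triangular, because $d_{i,r}=0$ when $i>h$ and $r<0$. The coefficient is therefore $\tau\cdot\det(d_{i,r})_{i\le h,\,-h\le r<0}$, and so $\tau\ne0$.

Now consider $w_{r_0+\mu}$ modulo $\pi^{m_0+1}$. By \eqref{E:minor}, only sets with $\nu(S)\le m_0$ contribute, and by Lemma \ref{L:sets} these lie in $\mathcal{S}$. Let $S\in\mathcal{S}$. In the matrix defining $c_S$, divide the column of index $-r$ by $\pi^r$ for $1\le r\le h$. This divides the determinant by $\pi^{m_0}$. By (1), the new column consists of the coefficients of $(t')^r$ in the $f_i$.

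Modulo $\pi$, the new matrix is block triangular: its first $h$ rows vanish in the columns $r\ge0$, because $\omega_1,\dots,\omega_h$ vanish on $Z$. The reduction of $\pi^{-m_0}c_S$ is thus $\kappa\Delta_S$, where $\kappa$ is the determinant formed from the coefficients of $(t')^h,\dots,t'$ in the restrictions of $f_1,\dots,f_h$ to $Z'$. (If $h=0$, then $\kappa=1$.) If $\kappa$ were zero, some nonzero regular differential on $Z'$ would vanish at $x$ to order at least $h$, contrary to (2). As $\kappa$ does not depend on $S$, we conclude that $\pi^{-m_0}w_{r_0+\mu}$ lies in $R$ and reduces to $\kappa\tau\ne0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We begin with a more explicit statement in positive genus.

\begin{theorem}\label{T:explicit}
Suppose that $h\ge1$ and $q^2-1\nmid\psi(\fm)$. Let $\fp\nmid\fm$ be a prime such that the reduction of $X_0(\fm)$ modulo $\fp$ is classical and
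\[
\deg\fp>4h+2+3\log_q\bigl(2h+\psi(\fm)\bigr).
\]
Then $X_0(\fm\fp)$ is classical, and $\wt[x]\ge g(s-2)>0$ for every $x\in\Sigma$.
\end{theorem}

\begin{proof}
Put $N=q^{4h}(2h+\psi)^3$, so that $Q>q^2N$. By \eqref{E:mass},
\[
g-h\ \ge\ s\ \ge\ \frac{Q-1}{q^2-1}\ \ge\ \frac{Q}{q^2}\ >\ N.
\]
In particular $s>2$. The classical curve $Z'$ has at most $h^3-h$ osculation points, and at most $\psi$ points of $\Sigma$ have thickness greater than $1$. Since $h^3-h+\psi<N$, some $x\in\Sigma$ satisfies conditions (1) and (2) of Proposition \ref{P:coefficient}.

Take $a$ and $b$ from Lemma \ref{L:genus}. Then
\[
ha^2b^{2h-2}\le h\,q^4(2h+\psi)^2\,q^{4h-4}\le N<Q.
\]
Proposition \ref{P:multiplicity}, applied to $L_x$ with $n=g$, shows that $W(L_x)\ne0$ and $\ord_xW(L_x)\le N<g-h$. This is condition (3). Hence $W\ne0$, which means that $X_0(\fm\fp)$ is classical, and $m\le m_0$. Exchanging $Z$ and $Z'$ gives $m'\le m_0$. Proposition \ref{P:transfer} completes the proof.
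\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $h\ge1$. Away from finitely many primes, a basis of the regular differentials on $X_0(\fm)$ extends to the smooth model and restricts to a basis on each fiber. Its Wronskian is nonzero by hypothesis, so it vanishes identically on only finitely many fibers. Thus $X_0(\fm)$ has classical reduction at all but finitely many primes, and Theorem \ref{T:explicit} applies to all but finitely many $\fp$.

Now suppose that $h=0$ and $g\ge2$. For any $x\in\Sigma$, the bundle $L_x$ has degree $g-1$ on $Z\cong\mathbb{P}^1$, so $W(L_x)$ has no zeros. Proposition \ref{P:coefficient} therefore applies to both components. Hence $X_0(\fm\fp)$ is classical, and Proposition \ref{P:transfer} gives $\wt[x]\ge g(g-1)$ at each of the $g+1$ points of $\Sigma$. The total weight is $g^3-g$, so these are all equalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
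If $\fm$ is prime, then $X_0(\fm)$ is classical, by Armana's result or by the case $h=0$ above. Also $\psi(\fm)=|\fm|+1$ is congruent to $2$ or $q+1$ modulo $q^2-1$, and neither residue is zero when $q>2$. This proves (1).

If $\fm$ has $r$ distinct prime factors, then $\psi(\fm)\equiv2^r\pmod{q-1}$. So an odd prime factor of $q-1$ never divides $\psi(\fm)$. Part (2) now follows from Theorem \ref{T:main} by induction on $r$.
\end{proof}

\subsection{The reduction of the Weierstrass divisor}
Our lower bound leaves little weight unaccounted for. It gives the following asymptotic form of the formula of Ahlgren and Ono.

\begin{corollary}
For $\fm$ and $\fp$ as in Theorem \ref{T:main}, the Weierstrass divisor of $X_0(\fm\fp)$ reduces to
\[
g(s-2)\sum_{x\in\Sigma}x+E,
\]
where $E$ is an effective zero-cycle of degree $4gh(g-h)$. Thus $E$ carries a proportion at most $4h/g$ of the total weight, and this tends to $0$ as $\deg\fp\to\infty$.
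\end{corollary}

\begin{proof}
We have $g^3-g-gs(s-2)=g\bigl(g^2-(g-2h)^2\bigr)=4gh(g-h)$.
\end{proof}

\section{The case of even $q$}\label{S:even}

In characteristic $2$, the vanishing of $\delta(S)$ can itself force the Wronskian to have zeros.

\begin{lemma}\label{L:parity}
Let $g>0$ be even, and let $S$ be a set of $g$ integers with $\|S\|=0$. Then $\delta(S)$ is even.
\end{lemma}

\begin{proof}
Let $u$ be the largest power of $2$ dividing $g$. For $r\in S$ and $0\le j<g$, write $r=r'+ur''$ and $j=j'+uj''$ with $0\le r',j'<u$, so that $0\le j''<g/u$. The identity $(1+z)^r=(1+z)^{r'}(1+z^u)^{r''}$ in $\mathbb{F}_2[[z]]$ gives
\[
\binom rj\equiv\binom{r'}{j'}\binom{r''}{j''}\pmod 2.
\]
So modulo $2$, the rows of the matrix defining $\delta(S)$ with a given value of $r'$ lie in a space of dimension $g/u$. If $\delta(S)$ were odd, each residue class modulo $u$ would contain at most $g/u$ elements of $S$, and hence exactly $g/u$. We would then have
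\[
\|S\|\equiv\frac gu\cdot\frac{u(u-1)}2\equiv\frac u2\pmod u,
\]
contradicting $\|S\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:even}]
Write $\fn=\fm\fp$. As $\fm$ is squarefree and $q$ is even, $\psi$ is odd. After multiplying \eqref{E:mass} by $q^2-1$, the right side is odd, and so is each of the $s$ terms on the left. Hence $s$ is odd and $g=2h+s-1$ is even.

By hypothesis $W\ne0$. The Atkin--Lehner involution at $\fp$ acts on $H^0(\cX,\omega)$, so it multiplies $W$ by a unit of $R$. Since it exchanges $Z$ and $Z'$, we have $m=m'$.

Fix $x\in\Sigma$. For $r>0$, the coefficient of $(t')^r$ in $w$ is $\pi^{-e_xr}w_{-r}$, and it has valuation at least $m'=m$. Thus $v(w_{-r})>m$. Moreover $w_0=0$, by \eqref{E:CB} and Lemma \ref{L:parity}, because $R$ has characteristic $2$. It follows that $\sigma_x>0$, and in the same way $\sigma'_x>0$. Lemma \ref{L:newton} now gives $\wt[x]>0$.
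\end{proof}

\end{document}
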